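\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\dv}{div}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Scalar curvature of expanding Ricci solitons]{A short proof of the sharp scalar curvature estimate for expanding Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C21; Secondary 53C20, 53E20}

\begin{abstract}
We give a short proof of Chan's sharp lower bound for the scalar curvature of a non-flat gradient expanding Ricci soliton with non-negative scalar curvature and proper potential function. The proof compares the scalar curvature, multiplied by an exponential weight, with a single power of the shifted potential, and it gives an explicit constant. The same comparison yields Chan's upper bound for expanders with non-positive Ricci curvature.
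\end{abstract}

\maketitle

\section{Introduction}

A gradient Ricci soliton is a connected Riemannian manifold $(M^n,g)$ together with a smooth function $f$, the potential, such that
\[
\Ric+\na^2f=\lambda g
\]
for a constant $\lambda$. After rescaling $g$, the constant is $\frac12$, $0$ or $-\frac12$, and the soliton is accordingly called shrinking, steady or expanding. Solitons generate self-similar solutions of the Ricci flow and serve as models for its singularities and its long time behavior (see \cite{Hamilton} and \cite{Chowetal}).

We write $S$ for the scalar curvature, $r$ for the distance to a fixed point, and $\Delta_\omega:=\Delta-\la\na\omega,\na\,\cdot\,\ra$ for the Laplacian weighted by a function $\omega$. On an expander we normalize $f$ as in \cite{Chan}, by adding a constant so that $S+|\na f|^2=-f$, and we put
\[
v:=\frac n2-f.
\]

Complete shrinking and steady solitons have $S\geq0$ by the work of B.-L. Chen \cite{Chen}. Chow, Lu and Yang determined how fast $S$ can decay on them.

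\begin{thm}[\cite{CLY}]\label{shrinker}
On a complete, non-compact, non-flat gradient shrinking soliton, $r^2S$ is bounded below by a positive constant near infinity.
\end{thm}

\begin{thm}[\cite{CLY}]\label{steady}
If a complete non-compact gradient steady soliton is not Ricci flat and satisfies $S+|\na f|^2=1$, $f\leq0$ and $\lim_{r\to\infty}f=-\infty$, then $S\geq(\sqrt{n/2}+2)^{-1}e^f$.
\end{thm}

On an expander the sign of $S$ has to be assumed. The counterpart of these estimates was found by Chan \cite[Theorem 3]{Chan} (see also the survey \cite{Cao}), and the purpose of this note is to prove it in a simpler way. The last sentence of the statement is a by-product of the new proof.

\begin{thm}\label{main}
Let $(M^n,g,f)$, $n\geq2$, be a complete, non-compact, non-flat gradient expanding Ricci soliton with $S\geq0$ and $\lim_{r\to\infty}f=-\infty$. Then, for some constant $C>0$,
\begin{equation}\label{main ineq}
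S\geq Cv^{1-\frac n2}e^{-v}\quad\text{on }M.
\end{equation}
One can take any $C\in(0,1]$ such that $e^vS\geq C$ on the compact set $\{v\leq n+2\}$.
\end{thm}

\begin{remark}
As noted in \cite{Chan}, the rate in \eqref{main ineq} is attained by the positively curved expanders in dimension two and by K\"ahler expanders of Feldman, Ilmanen and Knopf \cite{FIK}.
\end{remark}

The proof in \cite{Chan}, which is the only earlier one we know, builds on computations of Deruelle \cite{Deruelle1}. It compares $vS$ with $e^{1/\sqrt v}v^{2-\frac n2}e^{-v}$ by means of the operator $\Delta_{f+2\ln v}$. Most of the work goes into expanding this operator on that three-factor barrier and finding the leading terms at infinity. The maximum principle is then applied on an exhaustion by large annuli.

We instead put the exponential on the unknown and use $\Delta_v=\Delta_{-f}$, whose drift is opposite to that of $\Delta_f$. The function $w=e^vS$ satisfies
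\[
\Delta_vw\leq\Big(\frac n2-1\Big)(1+S)w,\qquad\text{while}\qquad\Delta_vv=n+2S-v.
\]
Apart from the extra terms in $S$, these have the form of the shrinker relations $\Delta_fS\leq S$ and $\Delta_ff=\frac n2-f$ behind Theorem \ref{shrinker}. A single power of $v-n-1$ now serves as the barrier. It is checked by one use of the chain rule, and no asymptotic expansion or exhaustion is needed.

Three ingredients come from earlier work. The comparison with negative powers of the potential at a negative minimum is the method of Chow, Lu and Yang \cite{CLY}. Deruelle \cite[Section 2]{Deruelle2} observed that the related weight $v^{\frac n2-1}e^v$ reverses the drift, and used this to study regularity at infinity of asymptotically conical expanders. The idea of controlling the error term in $S$ by the smallness of $S$ at the minimum point is already in \cite{Chan}. What we add is the choice of the weight $e^v$ alone together with the shifted power, which removes the long computation.

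The argument also recovers the companion estimate \cite[Theorem 4]{Chan}.

\begin{thm}\label{companion}
Let $(M^n,g,f)$, $n\geq2$, be a complete, non-compact, non-flat gradient expanding Ricci soliton with $\Ric\leq0$ and $\lim_{r\to\infty}f=-\infty$. Then $S\leq-Cv^{1-\frac n2}e^{-v}$ on $M$ for some constant $C>0$.
\end{thm}

Section 2 recalls the standard identities and contains the two computations we need. Theorem \ref{main} is proved in Section 3 and Theorem \ref{companion} in Section 4.

\section{Preliminaries}

From now on $(M^n,g,f)$ is a complete non-compact gradient expander with $n\geq2$ and $\lim_{r\to\infty}f=-\infty$. In particular, every sublevel set of $v$ is compact. Written in terms of $v$, the soliton equation is $\na^2v=\Ric+\frac12g$, and Hamilton's identities (see \cite{Hamilton} and \cite[Chapter 1]{Chowetal}) are
\begin{gather}
\Delta v=S+\frac n2,\qquad|\na v|^2=v-\frac n2-S,\label{eq v}\\
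\Delta_fS=\Delta S+\la\na v,\na S\ra=-S-2|\Ric|^2.\label{eq S}
\end{gather}
The only other tool is the strong minimum principle \cite[Theorem 3.5]{GT}: if $u\geq0$ and $\Delta_fu\leq qu$ for a continuous function $q\geq0$, then either $u>0$ or $u\equiv0$.

The first lemma is well known (see \cite{PRS}). We include a proof for completeness.

\begin{lma}\label{positive}
If $g$ is not flat, then $S\not\equiv0$. If moreover $S\geq0$, then $S>0$.
\end{lma}

\begin{proof}
Suppose $S\equiv0$. Then $\Ric\equiv0$ by \eqref{eq S}, so $\na^2v=\frac12g$. The flow $\phi_t$ of $-\na v$ keeps each point $x$ in the compact set $\{v\leq v(x)\}$ for $t\geq0$, and it satisfies $\phi_t^*g=e^{-t}g$. Hence $e^t|\Rm|(x)=|\Rm|(\phi_t(x))$ stays bounded as $t\to\infty$, and $g$ is flat. The second assertion follows from the strong minimum principle, since \eqref{eq S} gives $\Delta_fS\leq0$ when $S\geq0$.
\end{proof}

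\begin{lma}\label{compute}
Let $\rho:=v-n-1$ and $a>0$. Then
\begin{align}
\Delta_v(e^vS)&=e^v\Big[\Big(\frac n2-1\Big)S+S^2-2|\Ric|^2\Big]&&\text{on }M,\label{eq w}\\
\Delta_v\rho^{-a}&\geq a\Big(1+\frac{1-2S}{\rho}\Big)\rho^{-a}&&\text{on }\{\rho>0\}.\label{eq barrier}
\end{align}
\end{lma}

\begin{proof}
Since $\Delta_vu=e^v\dv(e^{-v}\na u)$ for every function $u$, we have
\[
e^{-v}\Delta_v(e^vS)=\dv(\na S+S\na v)=\Delta_fS+S\Delta v,
\]
and \eqref{eq w} follows from \eqref{eq v} and \eqref{eq S}. By \eqref{eq v} again, $\Delta_v\rho=\Delta v-|\na v|^2=2S-1-\rho$. Therefore
\[
\Delta_v\rho^{-a}=a(\rho+1-2S)\rho^{-a-1}+a(a+1)\rho^{-a-2}|\na v|^2,
\]
and dropping the last term gives \eqref{eq barrier}.
\end{proof}

\section{Proof of Theorem \ref{main}}

With the conventions of Section 2, the statement to be proved is the following.

\begin{thm*}
If $g$ is not flat and $S\geq0$, then $S\geq Cv^{1-\frac n2}e^{-v}$ on $M$ for some $C>0$.
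\end{thm*}

\begin{proof}
By Lemma \ref{positive}, $w:=e^vS$ is positive. Choose $C\in(0,1]$ with $w\geq C$ on the compact set $\{\rho\leq1\}=\{v\leq n+2\}$, and fix any $a>\frac n2-1$. As $|\Ric|^2\geq S^2/n$, equation \eqref{eq w} gives
\begin{equation}\label{super}
\Delta_vw\leq\Big(\frac n2-1\Big)\Big(1+\frac{2S}n\Big)w\leq a(1+S)w.
\end{equation}

We claim that $Q:=w-C\rho^{-a}$ is non-negative on $\{\rho\geq1\}$. We have $Q\geq0$ on $\{\rho=1\}$, and $Q>-C\rho^{-a}\to0$ at infinity. So if the claim fails, $Q$ attains a negative minimum at a point $z$ with $\rho(z)>1$. At $z$ we have $w<C\rho^{-a}<1$, and so $S<e^{-v}$. Hence
\[
(\rho+2)S\leq vS<ve^{-v}<1,\qquad\text{which gives}\qquad\frac{1-2S}{\rho}>S.
\]
By \eqref{super} and \eqref{eq barrier}, it follows that at $z$
\[
0\leq\Delta_vQ\leq a(1+S)w-a(1+S)C\rho^{-a}=a(1+S)Q<0.
\]
This contradiction proves the claim.

Thus $w\geq C\rho^{-a}\geq Cv^{-a}$ on $\{\rho\geq1\}$. On $\{\rho\leq1\}$ we also have $w\geq C\geq Cv^{-a}$, because $v\geq\frac n2\geq1$ by \eqref{eq v}. Since $C$ does not depend on $a$, we may let $a\downarrow\frac n2-1$ and obtain \eqref{main ineq}.
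\end{proof}

\begin{remark}
For $n\geq3$ one can take $a=\frac n2-1$ from the start. The limit in $a$ serves only to include $n=2$, where the barrier would otherwise not decay.
\end{remark}

\section{Proof of Theorem \ref{companion}}

We keep the conventions of Section 2 and prove the following.

\begin{thm*}
If $g$ is not flat and $\Ric\leq0$, then $S\leq-Cv^{1-\frac n2}e^{-v}$ on $M$ for some $C>0$.
\end{thm*}

\begin{proof}
As in \cite{Chan}, we first check that $v>0$ and $S<0$. By \eqref{eq v}, $\Delta_fv=v$. Evaluating this at a minimum point of $v$ shows that $v\geq0$, and then $v>0$ by the strong minimum principle. Since $\Ric\leq0$, we have $|\Ric|^2\leq S^2$, so $\Delta_f(-S)\leq2S^2$ by \eqref{eq S}. The strong minimum principle and Lemma \ref{positive} give $S<0$.

Put $w:=-e^vS>0$, choose $c\in(0,1]$ with $w\geq c$ on $\{\rho\leq1\}$, and fix $a>\frac n2-1$. We have $2|\Ric|^2-S^2\leq(n-2)S^2$: both sides vanish if $n=2$, and for $n\geq3$ this follows from $|\Ric|^2\leq S^2$. Lemma \ref{compute} therefore yields, on $\{\rho\geq1\}$,
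\[
\Delta_vw\leq a(1+2|S|)w,\qquad\Delta_v\rho^{-a}\geq a\Big(1+\frac1\rho\Big)\rho^{-a}.
\]
If $Q:=w-c\rho^{-a}$ were negative somewhere on $\{\rho\geq1\}$, it would attain a negative interior minimum as in Section 3. At that point $|S|<e^{-v}$, so $2\rho|S|<2ve^{-v}<1$, and we would get $0\leq\Delta_vQ\leq a(1+2|S|)Q<0$. Hence $Q\geq0$. Letting $a\downarrow\frac n2-1$ gives $w\geq cv^{1-\frac n2}$ on $\{\rho\geq1\}$. On the compact set $\{\rho\leq1\}$ both $w$ and $v$ are positive, so the estimate holds on all of $M$ with a possibly smaller constant.
\end{proof}

\end{document}
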